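\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[Edge Limits of the Laguerre $\beta$-Corners Process]{On the Edge Limits of the Laguerre $\beta$-Corners Process at Positive and Vanishing Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
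Lerner-Brecher showed that the hard edge of the Laguerre $\beta$-corners process is described by a Gaussian process with Bessel covariances if one sends $\beta\to\infty$ first and the size $N\to\infty$ afterwards. We remove the order of the limits and find the exact rate: the Wasserstein distance to this process is of order $\beta^{-1/2}+N^{-1}$. We also construct the multilevel hard edge limit for every fixed $\beta>0$. Finally, we show that both soft edges converge to the $\text{Airy}_\infty$ line ensemble, with no relation imposed between $\beta$ and the dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\beta>0$, write $\theta=\beta/2$, and let $\Delta(x)=\prod_{i<j}|x_i-x_j|$. The Laguerre $\beta$-ensemble with $n$ particles and parameter $\alpha$ has density proportional to
\begin{equation}\label{eq:single}
\Delta(\lambda)^{\beta}\prod_{a=1}^n\lambda_a^{\theta(\alpha+1)-1}e^{-\theta\lambda_a},\qquad 0<\lambda_1<\cdots<\lambda_n.
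\end{equation}
For $\beta=1,2,4$ it describes the squared singular values of a Gaussian matrix. Adding columns one at a time to a matrix with $N$ rows produces interlacing levels $\lambda^k=(\lambda_{1,k}<\cdots<\lambda_{N\wedge k,k})$. For $k_*\ge N$, the first $k_*$ levels have density proportional to
\begin{equation}\label{eq:corners}
\Delta(\lambda^{k_*})\prod_{a=1}^N\lambda_{a,N}^{\theta-1}e^{-\theta\lambda_{a,k_*}}\prod_{k=1}^{k_*-1}\Big(\Delta(\lambda^k)^{2-\beta}\prod_{a,b}|\lambda_{a,k}-\lambda_{b,k+1}|^{\theta-1}\Big).
\end{equation}
For every $\beta>0$ these laws on interlacing arrays are consistent in $k_*$ and define the \textit{Laguerre $\beta$-corners process centered at $N$}. Level $k$ has law \eqref{eq:single} with
\[n=N\wedge k,\qquad \alpha=|N-k|;\]
see \cite[Section 2]{LB}. We use $n$ and $\alpha$ in this sense throughout.

As $\beta\to\infty$ with $N$ fixed, $\lambda_{a,k}$ freezes at the $a$-th smallest zero $l_{a,k}$ of the Laguerre polynomial $L_n^{(\alpha)}$. The fluctuations $\sqrt\beta(\lambda_{a,k}-l_{a,k})$ converge to a Gaussian array $\xi_{a,k}$, the \textit{Laguerre $\infty$-corners process}. For $a\ge1$ and $s\in\Z$, let $j_{a,s}$ be the $a$-th positive zero of the Bessel function $J_{|s|}$, and put
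\[\phi_{a,s}(y)=\frac{J_{|s|}(j_{a,s}\sqrt{1-y})}{J'_{|s|}(j_{a,s})}.\]
For fixed $s$, these functions are orthonormal in $L^2(0,1)$. The main theorem of Lerner-Brecher \cite{LB} states that $N\xi_{a,N-s}$ converges as $N\to\infty$ to the centered Gaussian process $\zeta_{a,s}$ with
\begin{equation}\label{eq:bessel}
\cov(\zeta_{a,s},\zeta_{b,t})=\frac{j_{a,s}j_{b,t}}2\int_0^1\phi_{a,s}(y)\phi_{b,t}(y)(1-y)^{|s-t|/2}\frac{dy}y.
\end{equation}
(We count positive particles only, so for $s<0$ our index $a$ is shifted relative to \cite{LB}.)

Since $\beta$ is sent to infinity first, this theorem does not say how large $\beta$ must be in terms of $N$, nor what happens at a fixed temperature. The soft edge is explicitly left open in \cite{LB}. We address all three points.

\subsection{The Main Results}
For a finite set $I\subset\Z_{\ge1}\times\Z$, let
\[\Xi^{N,\beta}=\big(N\sqrt\beta\,(\lambda_{a,N-s}-l_{a,N-s})\big)_{(a,s)\in I},\qquad \zeta_I=(\zeta_{a,s})_{(a,s)\in I}.\]
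We write $W_p$ for the $L^p$ Wasserstein distance between the laws of two random vectors.

\begin{theorem}\label{thm:main}
For every finite $I$ and every $p\ge1$ there are $C,c,\beta_0,N_0>0$ such that, for all $\beta\ge\beta_0$ and $N\ge N_0$,
\[W_p(\Xi^{N,\beta},\zeta_I)\le C\big(\beta^{-1/2}+N^{-1}\big).\]
If $I$ contains $(1,0)$ and $(1,1)$, then also
\[W_p(\Xi^{N,\beta},\zeta_I)\ge c\big(\beta^{-1/2}+N^{-1}\big).\]
\end{theorem}

Thus $\Xi^{N,\beta}\to\zeta_I$, with all moments, however $N$ and $\beta$ tend to infinity. The $N^{-1}$ term is already present in a correlation coefficient at zero temperature, so it is not an artifact of the normalization.

Our second result constructs the hard edge at every temperature. Let $\G(d)$ be the Gamma law with shape $\theta d$ and rate $\theta$. Its mean is $d$, and $\G(0)$ is the point mass at $0$.

\begin{theorem}\label{thm:fixed}
Fix $\beta>0$. As $N\to\infty$, the array $(N\lambda_{a,N-s})_{a\ge1,s\in\Z}$ converges in finite dimensional distributions to an array $(x_{a,s})$ with the following properties.
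\begin{enumerate}
\item Level $s$ is distributed as the spectrum of the stochastic Bessel operator with parameters $(\beta,|s|)$, and $\sum_a1/x_{a,s}<\infty$ almost surely.
\item Given the levels $s,s+1,\ldots$, level $s-1$ is distributed as the positive zeros of
\begin{equation}\label{eq:limitstep}
\sum_{b\ge1}\frac{g_b}{x_{b,s}-z}-\frac{g_0}z,
\end{equation}
where $g_0\sim\G(s_+)$ and $g_1,g_2,\ldots\sim\G(1)$ are independent.
\item The law of the array is invariant under $s\mapsto-s$.
\item Theorem \ref{thm:main} holds at $N=\infty$, with $\Xi^{\infty,\beta}=(\sqrt\beta(x_{a,s}-j_{a,s}^2/4))_{(a,s)\in I}$ and $N^{-1}=0$.
\end{enumerate}
\end{theorem}

We now turn to the soft edges. Choose the sign $+$ for the upper edge or $-$ for the lower edge, and set
\begin{equation}\label{eq:scales}
\Lambda=(\sqrt N\pm\sqrt k)^2,\qquad h=(Nk/\Lambda)^{1/3},\qquad\delta=\sqrt{Nk}/h^2,\qquad k_\tau=k+\lfloor2k\tau/h\rfloor.
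\end{equation}
Let $\lambda_a(\tau)$ be the $a$-th particle of level $k_\tau$, counted from the chosen edge. Define $l_a(\tau)$ and $\xi_a(\tau)$ likewise. Let $\fa_1>\fa_2>\cdots$ be the zeros of the Airy function. The $\text{Airy}_\infty$ line ensemble of Gorin and Kleptsyn \cite{GK} is the centered Gaussian process $\fz_a(\tau)$ with
\begin{equation}\label{eq:airy}
\cov(\fz_a(\tau),\fz_b(\tau'))=2\int_0^\infty\frac{\Ai(\fa_a+x)\Ai(\fa_b+x)}{\Ai'(\fa_a)\Ai'(\fa_b)}e^{-|\tau-\tau'|x}\frac{dx}x.
\end{equation}

\begin{theorem}\label{thm:soft}
Consider any sequence of parameters with $\beta\to\infty$ and $N\wedge k\to\infty$. For the lower edge, assume also that $|N-k|\to\infty$. Then, in finite dimensional distributions,
\[\delta^{-1}\sqrt\beta\,(\lambda_a(\tau)-l_a(\tau))\longrightarrow\fz_a(\tau)\qquad\text{and}\qquad\delta^{-1}\xi_a(\tau)\longrightarrow\fz_a(\tau).\]
\end{theorem}

Nothing is assumed about the ratio $k/N$. When $|N-k|$ stays bounded the lower edge is hard, so Theorems \ref{thm:main} and \ref{thm:soft} together cover every edge regime with $N\wedge k\to\infty$. We do not obtain a rate in Theorem \ref{thm:soft}, nor a rate in $N$ at fixed $\beta$ in Theorem \ref{thm:fixed}.

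\subsection{Related Literature}
The closest work is \cite{LB}, which builds on the study of frozen corners processes in \cite{GM,GK}. Single level zero temperature edge limits appear in \cite{AHV,An}. These edge results take $\beta\to\infty$ first. Proposition \ref{prop:cov} below is a form of the orthogonal polynomial decomposition of \cite{AHV,GK,LB}. We give a short independent proof, and we do not use the main theorem of \cite{LB}.

At fixed $\beta$, the single level hard edge limit is due to Ram\'irez and Rider \cite{RR}, and it is an input to Theorem \ref{thm:fixed}. For $\beta=2$, multilevel hard edge limits are determinantal; see \cite{BHW}. Chains of point processes defined by equations like \eqref{eq:limitstep} were constructed by Najnudel and Vir\'ag in the bulk \cite{NV}, and by Landon and Stojimirovic at a spiked soft edge \cite{LS}. Theorem \ref{thm:fixed}(1)--(2) is a hard edge counterpart of their results. Forrester and Trinh \cite{FT} showed that, for special parameters, a suitable rescaling improves the single level hard edge rate to $N^{-2}$. Lemma \ref{lem:corr} shows that this fails for two levels at zero temperature.

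Multilevel soft edge limits at fixed $\beta$ are studied in \cite{GXZ,HZ,HXX}. The single level lower edge with $1\ll|N-k|\ll N$ was settled at fixed $\beta$ in \cite{LVX}. We know of no earlier multilevel edge limit in which $\beta$ and $N$ grow together at arbitrary rates.

\subsection{Our Methods}
Section \ref{sec:process} realizes the process through rank one perturbations with Gamma weights and linearizes this recursion. In Section \ref{sec:hard}, we expand the normalized characteristic polynomials in $\beta^{-1/2}$ uniformly in $N$. The expansion starts from the inverse bidiagonal model, as in \cite{RR}, and is then carried from level to level.

This approach does not reach the soft edges, where a growing number of levels must be crossed. In Section \ref{sec:soft} we instead use high power sums, in the tradition of \cite{So,GXZ}. The key observation is that their multilevel cumulants are power series in $1/\beta$ with nonnegative coefficients. The case $\beta=2$ therefore controls all $\beta\ge2$. A convexity argument then passes from power sums to individual particles.

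\section{The Laguerre $\beta$-Corners Process and its Linearization}\label{sec:process}

\subsection{Transitions Between Levels}
We use two known densities. Let $y_b$ be finitely many distinct reals and let $g_b\sim\G(d_b)$ be independent. The zeros $x$ of $1+\sum_bg_b/(y_b-z)$ have density
\[\text{const}\cdot e^{-\theta(\sum x_a-\sum y_b)}\Delta(x)\prod_{b<c}|y_b-y_c|^{1-\theta d_b-\theta d_c}\prod_{a,b}|x_a-y_b|^{\theta d_b-1}\]
on interlacing configurations, with a constant independent of $y$ \cite{FR}. The zeros of $\sum_bg_b/(y_b-z)$ have density proportional to $\Delta(x)\prod_{a,b}|x_a-y_b|^{\theta d_b-1}$ \cite{And}.

\begin{lemma}\label{lem:steps}
Let $g_0,g_1,\ldots$ be independent, with $g_b\sim\G(1)$ for $b\ge1$. Given the levels up to $k$, level $k+1$ is distributed as the zeros of
\begin{equation}\label{eq:up}
1+\sum_{b=1}^n\frac{g_b}{\lambda_{b,k}-z}-\frac{g_0}z,\qquad g_0\sim\G((N-k)_+).
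\end{equation}
Given the levels from $k$ on, level $k-1$ is distributed as the zeros of
\begin{equation}\label{eq:down}
\sum_{b=1}^n\frac{g_b}{\lambda_{b,k}-z}-\frac{g_0}z,\qquad g_0\sim\G((k-N)_+).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the densities of the steps \eqref{eq:up}. For $k<N$, the powers $\lambda_{a,k}^{\pm(\theta(N-k+1)-1)}$ from consecutive steps cancel, and \eqref{eq:corners} remains. By Bayes' formula and \eqref{eq:single}, the conditional density of $\lambda^{k-1}$ is proportional to $\Delta(\lambda^{k-1})\prod_{a,b}|\lambda_{a,k-1}-\lambda_{b,k}|^{\theta-1}$, times $\prod_a\lambda_{a,k-1}^{\theta(k-N)-1}$ if $k>N$. This gives \eqref{eq:down}.
\end{proof}

Pad $\lambda^k$ with zeros to length $N$, and split $g_0$ into independent $\G(1)$ weights. Then \eqref{eq:up} says that the padded $\lambda^{k+1}$ is the spectrum of $\operatorname{diag}(\lambda^k)+ww^\top$ with $w_b=\sqrt{g_b}$. The polynomials $P_k(z)=\prod_{b=1}^N(z-\lambda_{b,k})$ satisfy $P_0=z^N$ and
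\begin{equation}\label{eq:P}
P_{k+1}=P_k-P_k'-\sum_{b=1}^N(g_b-1)\frac{P_k(z)}{z-\lambda_{b,k}}.
\end{equation}

\subsection{The Bidiagonal Model}
By \cite{DE}, \eqref{eq:single} is the law of the squared singular values of the $n\times n$ upper bidiagonal matrix $\B$ with independent entries
\[\B_{jj}=\sqrt{U_j},\quad U_j\sim\G(j+\alpha),\qquad\qquad\B_{j,j+1}=\sqrt{V_j},\quad V_j\sim\G(j).\]
A superscript $0$ will always mean that every Gamma variable is replaced by its mean. The squared singular values of $\B^0$ are the zeros of $L_n^{(\alpha)}$.

Let $|\B^{-1}|$ be the entrywise absolute value of the inverse. It has the same singular values as $\B^{-1}$, and
\begin{equation}\label{eq:inverse}
|\B^{-1}|_{ij}^2=\frac{V_i\cdots V_{j-1}}{U_i\cdots U_j}\qquad(i\le j).
\end{equation}
The coefficients of $\det(\B^\top\B-z)$ are sums over matchings of the path with edge weights $U_1,V_1,U_2,\ldots,U_n$. A matching with $n-r$ edges differs from the perfect matching along $r$ disjoint segments. Hence
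\begin{equation}\label{eq:series}
\prod_{a=1}^n\Big(1-\frac z{\lambda_a}\Big)=\sum_{r\ge0}(-z)^r\sum_{i_1\le j_1<i_2\le\cdots<i_r\le j_r}\ \prod_{q=1}^r|\B^{-1}|^2_{i_qj_q}.
\end{equation}
No Gamma variable occurs twice in a product, and $\E U_j^{-1}=(j+\alpha-1/\theta)^{-1}$. So for $\alpha+1>1/\theta$,
\begin{equation}\label{eq:mean}
\E\prod_a\Big(1-\frac z{\lambda_a}\Big)=\frac{L_n^{(\alpha-1/\theta)}(z)}{L_n^{(\alpha-1/\theta)}(0)},\qquad\E\sum_a\frac1{\lambda_a}=\frac n{\alpha+1-1/\theta}.
\end{equation}

\subsection{Zero Temperature Covariances}
Let $T_k$ be the $n\times n$ Jacobi matrix with diagonal entries $N+k-2m+1$ and $(m,m+1)$ entries $t_m=\sqrt{(N-m)(k-m)}$. Its eigenvalues are the $l_{a,k}$. Let $v_{a,k}$ be the corresponding unit eigenvectors, with $v_{a,k}(1)>0$.

\begin{proposition}\label{prop:cov}
For fixed $N$, the array $\sqrt\beta(\lambda_{a,k}-l_{a,k})$ converges as $\beta\to\infty$ to a centered Gaussian array $\xi_{a,k}$. For $k\le k'$,
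\begin{equation}\label{eq:cov}
\cov(\xi_{a,k},\xi_{b,k'})=2\sqrt{l_{a,k}l_{b,k'}}\sum_{m=1}^{N\wedge k}\frac{v_{a,k}(m)v_{b,k'}(m)}m\,\rho_m,\qquad\rho_m=\prod_{i=k+1}^{k'}\Big(1-\frac mi\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\ff xm=x(x-1)\cdots(x-m+1)$ and $R_{N,k}=(1-\partial_z)^kz^N$. This is $z^{N-n}$ times the monic multiple of $L_n^{(\alpha)}$. With $R_m=R_{N-m,k-m}$, the Laguerre recurrences read
\[zR_m=R_{m-1}+(N+k-2m+1)R_m+t_m^2R_{m+1},\qquad zR_0'=NR_0+NkR_1.\]
The Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
\sum_{m=1}^n\ff Nm\ff kmR_m(z)R_m(w)=Nk\,\frac{R_0(z)R_1(w)-R_1(z)R_0(w)}{z-w}.
\end{equation}
Taking $z=w=l:=l_{a,k}$ in these identities gives
\begin{equation}\label{eq:v}
v_{a,k}(m)=\big(\ff Nm\ff km/l\big)^{1/2}\,R_m(l)/R_0'(l).
\end{equation}

When all weights equal $1$, \eqref{eq:P} gives $P_k=R_{N,k}$, whose positive zeros are simple. The particles are therefore smooth functions of the weights near that point, and the delta method applies. The limit $\Pi_k$ of $\sqrt\beta(P_k-R_{N,k})$ satisfies
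\[\Pi_{k+1}=(1-\partial_z)\Pi_k-\sqrt2\sum_{b=1}^N\eta_{b,k}\frac{R_{N,k}(z)}{z-l_{b,k}},\]
where the $\eta_{b,k}$ are independent standard Gaussians and the $l_{b,k}$ are padded with zeros. The last term has covariance
\[2\,\frac{R_{N,k}(z)R_{N,k}'(w)-R_{N,k}'(z)R_{N,k}(w)}{z-w}=2\sum_{m=1}^{N\wedge(k+1)}\ff Nm\ff k{m-1}R_{N-m,k+1-m}(z)R_{N-m,k+1-m}(w).\]
Here we used $R_{N,k}'=NR_{N-1,k}$, $R_{N,k}=R_{N,k+1}+NR_{N-1,k}$, and \eqref{eq:CD} at level $k+1$.

Since $(1-\partial_z)R_{N-m,k-m}=R_{N-m,k+1-m}$, we get $\Pi_k=\sum_{m=1}^nc_{m,k}R_{N-m,k-m}$. The sequences $k\mapsto c_{m,k}$ are independent Gaussian random walks with variances
\[2\ff Nm\sum_{i<k}\ff i{m-1}=2\ff Nm\ff km/m.\]
Finally, $\xi_{a,k}=-\Pi_k(l_{a,k})/R_{N,k}'(l_{a,k})$ and $\rho_m^2=\ff km/\ff{(k')}m$. Together with \eqref{eq:v}, this yields \eqref{eq:cov}.
\end{proof}

\section{Hard Edge Limit}\label{sec:hard}
We first treat fixed $\beta$. We then estimate the errors in $N$ and in $\beta$ separately, and combine them in Section \ref{sec:proofmain}. In this section every level satisfies $|N-k|\le S$ for a fixed $S$, unless stated otherwise. Constants may depend on $S$ and on the particle indices.

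\subsection{Fixed Temperature}
We use the following theorem of \cite{RR}. For fixed $\beta>0$ and $\alpha>-1$, the points $n\lambda_a$ of \eqref{eq:single} converge in finite dimensional distributions to the eigenvalues of the stochastic Bessel operator with parameters $(\beta,\alpha)$. These eigenvalues are almost surely positive, simple and unbounded.

\begin{proof}[Proof of Theorem \ref{thm:fixed}(1)--(3)]
Put $x^N_{a,s}=N\lambda_{a,N-s}$, with $x^N_{a,s}=\infty$ for $a>n$. Interlacing gives $\lambda_{b+r,k}\ge\lambda_{b,k-r}$. Applying \eqref{eq:mean} at level $N-s-r$, we get for all large $r$, uniformly in $N$,
\begin{equation}\label{eq:tail}
\E\sum_{b>r}\frac1{x^N_{b,s}}\le\frac1{s+r+1-1/\theta}.
\end{equation}

Level $s=S$ converges by \cite{RR}. Suppose the levels $S,S-1,\ldots,s$ converge jointly, and realize this convergence almost surely. By \eqref{eq:tail} and Fatou's lemma, $(1/x^N_{b,s})_b\to(1/x_{b,s})_b$ in $\ell^1$ in probability. By \eqref{eq:up}, level $s-1$ consists of the zeros of
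\[\frac1N+\sum_{b\ge1}\frac{g_b}{x^N_{b,s}-z}-\frac{g_0}z,\]
where we may use the same weights for all $N$. Since $\E g_b=1$, this function converges in probability to \eqref{eq:limitstep}, locally uniformly away from the poles. The limit increases strictly from $-\infty$ to $+\infty$ between consecutive poles. If $g_0=0$, both functions are positive to the left of their first pole. Hence the zeros converge. Induction on $s$, together with \cite{RR} at each level, proves the convergence, (1) and (2).

The same argument applied to \eqref{eq:down} shows that level $s+1$ is obtained from level $s$ by \eqref{eq:limitstep} with $g_0\sim\G((-s)_+)$. So the reflected array is a Markov chain with the same marginals and transitions. This proves (3).
\end{proof}

\subsection{Asymptotics of the Covariances}
Let $F(w)=\alpha!\,w^{-\alpha/2}J_\alpha(2\sqrt w)$ and $\nu_i=i+(\alpha+1)/2$. Put $u_i(x)=e^{-x/2}L_i^{(\alpha)}(x)/L_i^{(\alpha)}(0)$. The Laguerre differential equation is equivalent to
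\[u_i(x)=1-\int_0^x\frac{1-(t/x)^\alpha}\alpha\Big(\nu_i-\frac t4\Big)u_i(t)\,dt,\]
where the kernel is read as $\log(x/t)$ for $\alpha=0$ and is always bounded by $\log(x/t)$. The function $F(\nu_ix)$ solves the same equation without the term $t/4$. Iterating the two equations gives the classical Hilb type estimate
\begin{equation}\label{eq:hilb}
u_i(x)=F(\nu_ix)+O(N^{-2}),\qquad\text{uniformly for }i\le N\text{ and complex }|x|\le C/N.
\end{equation}
By Rouch\'e's theorem, for $k=N-s$,
\begin{equation}\label{eq:zeros}
l_{a,k}=\frac{j_{a,s}^2}{4\nu_n}+O(N^{-3}).
\end{equation}
Also, by \eqref{eq:v},
\begin{equation}\label{eq:vprop}
v_{a,k}(m)\ \propto\ (-1)^m\binom{n-m+\alpha}\alpha^{1/2}u_{n-m}(l_{a,k}).
\end{equation}
Write $\Xi^{N,\infty}=(N\xi_{a,N-s})_{(a,s)\in I}$.

\begin{proposition}\label{prop:Nrate}
We have $W_p(\Xi^{N,\infty},\zeta_I)\le C/N$.
\end{proposition}

\begin{proof}
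Let $e_m=(N(N-m+1))^{-1/2}$. Then $e_m\ge1/N$ and $\sum_me_m=O(1)$. Each square root $(1-m/N+O(1/N))^{1/2}$ equals $(1-m/N)^{1/2}+O(e_m)$. Hence $\rho_m=(1-m/N)^{|s-t|/2}+O(e_m)$ for the levels $N-s$ and $N-t$. Likewise, \eqref{eq:hilb}--\eqref{eq:vprop} give
\[\sqrt N\,v_{a,N-s}(m)=(-1)^m\big(\phi_{a,s}(m/N)+O(e_m)\big).\]
The normalization here is fixed by $\sum_m\phi_{a,s}(m/N)^2=N+O(1)$. The sign is fixed by $u_{n-1}(l_{a,k})=-F'(j_{a,s}^2/4)\,l_{a,k}+O(N^{-2})$.

Insert these estimates into \eqref{eq:cov}. Both $\phi_{a,s}(m/N)$ and $e_m$ are $O(m/N)$, so the errors contribute $O(\sum_me_m/N)=O(1/N)$ to the covariance of $\Xi^{N,\infty}$. The main term is a Riemann sum for \eqref{eq:bessel}, whose integrand has bounded variation. The two covariance matrices therefore differ by $O(1/N)$.

The matrix $((1-y)^{|s-t|/2})_{s,t}$ is positive definite for $0<y<1$, and the $\phi_{a,s}$ are linearly independent for each $s$. So the covariance matrix of $\zeta_I$ is positive definite. The square roots of the two covariance matrices thus also differ by $O(1/N)$, and applying them to one standard Gaussian vector gives the coupling.
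\end{proof}

\begin{lemma}\label{lem:corr}
There is $\kappa\ne0$ such that
\[\operatorname{Corr}(\xi_{1,N},\xi_{1,N-1})=\operatorname{Corr}(\zeta_{1,0},\zeta_{1,1})+\kappa/N+O(N^{-2}).\]
\end{lemma}

\begin{proof}
Let $f_s(t)=J_s(j_{1,s}\sqrt t)$ for $s=0,1$. Put $i=N-m$ and
\[r_i=\frac{i+1/2}{N+1/2}=\frac iN+\frac{1-i/N}{2N+1}.\]
By \eqref{eq:hilb}--\eqref{eq:vprop}, the vectors $(-1)^{m-1}v_{1,N}(m)$ and $(-1)^{m-1}v_{1,N-1}(m)$ are positive multiples of $f_0(r_i)+O(N^{-2})$ and $f_1(i/N)+O(N^{-2})$, respectively. The multiples cancel in the correlation, and $\rho_m=\sqrt{i/N}$.

Note that $N-i=(N+\frac12)(1-r_i)$. The midpoint and trapezoid rules give, up to errors $O(N^{-2})$,
\begin{gather*}
\sum_{i=0}^{N-1}\frac{f_0(r_i)^2}{N-i}=\int_0^1\frac{f_0^2\,dt}{1-t},\qquad\sum_{i=1}^{N-1}\frac{f_1(i/N)^2}{N-i}=\int_0^1\frac{f_1^2\,dt}{1-t},\\
\sum_{i=1}^{N-1}\sqrt{\frac iN}\,\frac{f_1(i/N)f_0(r_i)}{N-i}=\int_0^1\frac{\sqrt t\,f_1f_0}{1-t}\,dt+\frac1{2N}\int_0^1\sqrt t\,f_1f_0'\,dt.
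\end{gather*}
All the integrands are smooth on $[0,1]$. Since $j_{1,0}<j_{1,1}$, both $f_1$ and $-\sqrt t f_0'=\frac12j_{1,0}J_1(j_{1,0}\sqrt t)$ are positive on $(0,1)$. The last integral is therefore nonzero.
\end{proof}

\subsection{An Expansion Uniform in $N$}
We write $X=O_*(r)$ if, for every $p$, one has $\|X\|_{L^p}\le C_pr$ for all $N\ge N_0$ and $\beta\ge\beta_p$. For an entire function $f=\sum f_iz^i$, let $\|f\|_R=\sum|f_i|R^i$. Then $f=O_*(r)$ means that $\|f\|_R=O_*(r)$ for every $R$.

\begin{lemma}\label{lem:gamma}
Let $G$ be Gamma distributed with shape and rate $t\ge1$. It can be coupled to a standard Gaussian $\eta$ so that, for all $p$,
\[\|\log G-\eta/\sqrt t\|_{L^p}+\|G-1-\eta/\sqrt t\|_{L^p}\le C_p/t.\]
\end{lemma}

\begin{proof}
The Gamma density gives $\|G-1-\log G\|_{L^p}\le C_p/t$ and $\|\log G\|_{L^p}\le C_p/\sqrt t$. The law of $W=\sqrt t\log G$ is stationary for $dW=-\sqrt t(e^{W/\sqrt t}-1)\,du+\sqrt2\,dB$. Drive a stationary Ornstein--Uhlenbeck process $\eta$ by the same Brownian motion. Then
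\[\frac d{du}(W-\eta)=-(W-\eta)-\sqrt t\,(G-1-\log G).\]
At time $u=\log t$ this gives $\|W-\eta\|_{L^p}\le C_p/\sqrt t$.
\end{proof}

We couple each Gamma variable in this way to its own independent Gaussian.

\begin{definition}
A random entire function or number $f$ \textit{has an expansion} if
\[f=f^0+\beta^{-1/2}f^1+O_*(\beta^{-1}),\]
where $f^0$ is deterministic, $f^1$ is linear in the Gaussians, both are $O_*(1)$, and neither $f^0$ nor the coefficients of $f^1$ depend on $\beta$.
\end{definition}

Expansions are preserved by sums, products, differentiation and evaluation at bounded deterministic points. A number $f$ with an expansion has a reciprocal with an expansion, provided $|f^0|\ge c$ and $1/f=O_*(1)$.

For level $k$, set $y_a=1/(N\lambda_{a,k})$ and $\Phi_k(z)=\prod_a(1-zy_a)$. By \eqref{eq:hilb}, $\Phi_k^0\to F$ locally uniformly. In particular, for fixed $a$ and large $N$,
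\begin{equation}\label{eq:simple}
c\le Nl_{a,k}\le C,\qquad|(\Phi_k^0)'(Nl_{a,k})|\ge c.
\end{equation}

\begin{lemma}\label{lem:level}
The following hold for a single level $k$.
\begin{enumerate}
\item[(a)] If the level is realized by the bidiagonal model, then $\Phi_k$ has an expansion.
\item[(b)] $\sum_a|y_a-y_a^0|=O_*(\beta^{-1/2})$, and $\Phi_k(-R)=O_*(1)$ for each $R>0$.
\item[(c)] For fixed $a$, $N(\lambda_{a,k}-l_{a,k})=O_*(\beta^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M=N^{-1/2}|\B^{-1}|$. By \eqref{eq:inverse}, $(M^0_{ij})^2\le1/(Nj)$, so
\begin{equation}\label{eq:weight}
\sum_{i\le j\le n}(M^0_{ij})^2(ej/i)^{1/2}\le4.
\end{equation}
Write a term of \eqref{eq:series} as $\prod_qM^2_{i_qj_q}=e^Z\prod_q(M^0_{i_qj_q})^2$, and put $L=\sum_q\sum_{u=i_q}^{j_q}1/u$. Note that $e^L\le\prod_q(ej_q/i_q)$.

The variable $Z$ is a signed sum of logarithms of independent normalized Gamma variables. There are at most two for each $u$, and their shapes are at least $\theta u$. By Lemma \ref{lem:gamma}, $Z=\beta^{-1/2}Z^1+O_*(L/\beta)$, where $Z^1$ is centered Gaussian with variance at most $4L$. For $G$ as in that lemma and $t\ge2|p|+1$, we have $\E G^p\le e^{C_p/t}$. Hence $\|e^{|Z|}\|_{L^p}\le2e^{L/4}$ for $\beta\ge\beta_p$. It follows that
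\[Z^2e^{|Z|}=O_*(e^{L/2}/\beta),\qquad e^Z-1-\beta^{-1/2}Z^1=O_*(e^{L/2}/\beta),\]
with constants that do not depend on the term. By \eqref{eq:weight}, the sum of $e^{L/2}\prod_q(M^0_{i_qj_q})^2$ over all terms of degree $r$ is at most $4^r/r!$. Minkowski's inequality now gives (a).

(b) The second claim follows from (a). The estimates above with $r=1$ give $\|M-M^0\|_{HS}^2=O_*(1/\beta)$. The $y_a$ are the squared singular values of $M$, so Mirsky's inequality and Cauchy--Schwarz give
\[\sum_a|y_a-y_a^0|\le\|M-M^0\|_{HS}\big(\|M\|_{HS}+\|M^0\|_{HS}\big)=O_*(\beta^{-1/2}).\]

(c) In the variables $\log\lambda_a$ the density \eqref{eq:single} is log-concave, because $\log(e^u-e^v)$ is concave on $\{u>v\}$. By Pr\'ekopa's theorem, $X=\log(\lambda_{a,k}/l_{a,k})$ has a log-concave law. By (b) and \eqref{eq:simple}, $\mathbb P(|X|\le C\beta^{-1/2})\ge2/3$ for large $\beta$. Borell's lemma then gives $\mathbb P(|X|>tC\beta^{-1/2})\le2^{-t/2}$ for all $t\ge1$. Therefore $e^X-1=O_*(\beta^{-1/2})$.
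\end{proof}

Parts (b) and (c) concern only the law of one level, so they hold in any realization of the process.

\begin{proposition}\label{prop:betarate}
For $N\ge N_0$ and $\beta\ge\beta_0$, we have $W_p(\Xi^{N,\beta},\Xi^{N,\infty})\le C\beta^{-1/2}$.
\end{proposition}

\begin{proof}
Realize level $N-S$ by the bidiagonal model, and the higher levels by \eqref{eq:up}. We show by induction that each $\Phi_k$ has an expansion. Let $\Phi^{(b)}=\prod_{c\ne b}(1-zy_c)$ and
\[H=\frac{\Phi_k}N+\sum_{b\ge1}g_by_b\Phi^{(b)}=\frac{\Phi_k}N-\Phi_k'+\sum_{b\ge1}(g_b-1)y_b\Phi^{(b)}.\]
Then \eqref{eq:up} reads
\[\Phi_{k+1}=\Phi_k-\frac{zH}{g_0}\quad(k<N),\qquad\qquad\Phi_{k+1}=\frac H{H(0)}\quad(k\ge N).\]
Telescoping the products and using Lemma \ref{lem:level}(b), we get
\[\sum_b\big\|y_b\Phi^{(b)}-y_b^0\Phi^{(b),0}\big\|_R\le\|y-y^0\|_{\ell^1}\big(1+R\|y^0\|_{\ell^1}\big)\Phi_k(-R)\Phi_k^0(-R)=O_*(\beta^{-1/2}).\]
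The weights are independent of level $k$, and $g_b-1=O_*(\beta^{-1/2})$. So replacing $y_b\Phi^{(b)}$ by $y_b^0\Phi^{(b),0}$ in the last sum of $H$ costs $O_*(1/\beta)$. Since $\sum_b\|y_b^0\Phi^{(b),0}\|_R\le C$, Lemma \ref{lem:gamma} shows that $H$ has an expansion.

For $k<N$, the number $1/g_0$ has an expansion. So does $1/H(0)$, because $H^0(0)\ge y_1^0\ge c$ and $1/H(0)\le N\lambda_{1,k}/g_1=O_*(1)$. This completes the induction.

Now let $x^0=Nl_{a,k}$ and $D=N\lambda_{a,k}-x^0$. By Lemma \ref{lem:level}(c), $D=O_*(\beta^{-1/2})$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0=\Phi_k(x^0)+\Phi_k'(x^0)D+\tfrac12\Phi_k''(x^0)D^2+O_*(\beta^{-3/2}).
\end{equation}
Indeed, on $\{|D|\le1\}$ the remainder is at most $|D|^3$ times the maximum of $|\Phi_k'''|$ on a fixed disc. The complement has probability $O(\beta^{-q})$ for every $q$, and there the remainder is minus the Taylor polynomial, which is $O_*(1)$. By \eqref{eq:simple},
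\begin{equation}\label{eq:D}
\sqrt\beta\,D=-\frac{\Phi_k^1(x^0)}{(\Phi_k^0)'(x^0)}+O_*(\beta^{-1/2}).
\end{equation}
The leading terms, taken over all the particles in $I$, form a Gaussian vector whose law does not depend on $\beta$. Letting $\beta\to\infty$ at fixed $N$ identifies this law with that of $\Xi^{N,\infty}$.
\end{proof}

\begin{lemma}\label{lem:shift}
There is $c>0$ such that $N\,\E(\lambda_{1,N}-l_{1,N})\le-c/\beta$ for all large $N$ and $\beta$.
\end{lemma}

\begin{proof}
Take $k=N$ and $a=1$, and drop $k$ from the notation. By \eqref{eq:mean}, $\E\Phi(x^0)$ is an analytic function of $1/\theta$. It vanishes at $0$ and is bounded on $\{|1/\theta|\le1/2\}$ uniformly in $N$. Taking expectations in \eqref{eq:taylor}, and using \eqref{eq:simple}, \eqref{eq:D} and the expansion of $\Phi$, we find
\[\beta\,\E D=\mathfrak m_N+O(\beta^{-1/2}).\]
The error is uniform in $N$, and $\mathfrak m_N$ does not depend on $\beta$.

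We compute $\mathfrak m_N$ at fixed $N$, where the proof of Lemma \ref{lem:level}(c) applies to every particle. By \eqref{eq:P}, $\E P_N=R_{N,N}$, so $\E\prod_b(\lambda_b-l_1)=0$. Expanding this identity to order $1/\beta$ gives
\[\mathfrak m_N=-N\sum_{b\ge2}\frac{\cov(\xi_1,\xi_b)}{l_b-l_1}.\]
By Laplace's method applied to \eqref{eq:single}, the inverse covariance matrix of $\xi$ has off-diagonal entries $-(l_a-l_b)^{-2}<0$. A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. So all the covariances in the sum are nonnegative. Keeping only $b=2$, we get
\[\limsup_{N\to\infty}\mathfrak m_N\le-\frac{4\cov(\zeta_{1,0},\zeta_{2,0})}{j_{2,0}^2-j_{1,0}^2}.\]
The product $\phi_{1,0}\phi_{2,0}$ has integral zero and changes sign exactly once in $(0,1)$, from positive to negative, at some point $y_*$. Hence
\[\int_0^1\phi_{1,0}\phi_{2,0}\frac{dy}y=\int_0^1\phi_{1,0}\phi_{2,0}\Big(\frac1y-\frac1{y_*}\Big)dy>0,\]
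and the limit superior is negative.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:proofmain}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fixed}(4)]
The upper bound follows from Propositions \ref{prop:Nrate} and \ref{prop:betarate}.

For the lower bound it suffices to take $p=1$. Since $\zeta_I$ is centered, Lemma \ref{lem:shift} gives
\[W_1(\Xi^{N,\beta},\zeta_I)\ge c\beta^{-1/2}.\]
By Lemma \ref{lem:corr}, the covariance matrices of $\Xi^{N,\infty}$ and $\zeta_I$ differ by at least $c/N$ in norm. The standard deviations of some one dimensional projection then differ by at least $c'/N$, so $W_1(\Xi^{N,\infty},\zeta_I)\ge c''/N$. By Proposition \ref{prop:betarate},
\[W_1(\Xi^{N,\beta},\zeta_I)\ge c''/N-C\beta^{-1/2}.\]
A convex combination of these two bounds proves the claim.

Finally, let $N\to\infty$ at fixed large $\beta$. By \eqref{eq:zeros} and the convergence in Theorem \ref{thm:fixed}, $\Xi^{N,\beta}\to\Xi^{\infty,\beta}$ in law. The upper bound with exponent $p+1$ gives uniform integrability, so the convergence holds in $W_p$. Both bounds pass to the limit.
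\end{proof}

\section{Soft Edge Limits}\label{sec:soft}
Throughout this section we fix a sign and work under the hypotheses of Theorem \ref{thm:soft}. Put $A=\sqrt{Nk}$, $K=N\vee k$ and $\mu=\Lambda/\delta$. We add subscripts $\pm$ when both edges appear. From \eqref{eq:scales},
\[\mu=A/h,\qquad\mu^3=A\Lambda,\qquad\delta^2=\Lambda/h,\qquad\Lambda_+\Lambda_-=\alpha^2,\qquad\Lambda_+\asymp K.\]
Thus $h_+\asymp n^{1/3}$ and $h_-\asymp(nK^2/\alpha^2)^{1/3}$. Since $K/(n\alpha)=1/n+1/\alpha$, we obtain
\begin{equation}\label{eq:regime}
h\to\infty,\quad\frac hn\to0,\quad\mu\to\infty,\qquad\text{and for the lower edge}\quad\frac\mu\alpha\le\frac K{h\alpha}\to0.
\end{equation}
In particular $k_\tau/k\to1$, and for the lower edge $(N-k_\tau)/(N-k)\to1$. So the scales $\Lambda,h,\delta,\mu$ of level $k_\tau$ are asymptotic to those of level $k$. In statements about a single level, $\Lambda$ denotes the edge of that level. Particles are counted from the chosen edge.

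\subsection{Zero Temperature}
\begin{proposition}\label{prop:airy}
For fixed $a$, we have $\pm(l_a-\Lambda)/\delta\to\fa_a$. Moreover, $\delta^{-1}\xi_a(\tau)\to\fz_a(\tau)$ in finite dimensional distributions.
\end{proposition}

\begin{proof}
In the variables $w_m=(\pm1)^{m-1}v(m)$, with $w_0=0$, the quadratic form of $\pm(\Lambda-T_k)/\delta$ is
\[\sum_{m=0}^{n-1}\frac{t_m}A\,h^2(w_{m+1}-w_m)^2+\sum_{m=1}^n\mathcal V_mw_m^2,\qquad\mathcal V_m=\frac{2A-t_m-t_{m-1}\pm(2m-1)}\delta.\]
The function $m\mapsto t_m$ has second derivative $-\alpha^2/(4t_m^3)$, so it lies below its tangent $A-m(N+k)/(2A)$. This gives $\mathcal V_m\ge(m-\frac12)/h$ for all $m$. For $m=O(h)$ it also gives $\mathcal V_m=(m-\frac12)/h+O(h/n)$, and there $t_m/A\to1$.

Associate with $w$ the function $f(x)=\sqrt h\,w_{\lceil hx\rceil}$. On discretized smooth functions of compact support that vanish at $0$, the forms converge to $\int_0^\infty(f'^2+xf^2)\,dx$. By the min-max principle, the $a$-th eigenvalue has limit superior at most $-\fa_a$. This energy bound and the lower bound on $\mathcal V$ make the eigenvectors precompact in $L^2(0,\infty)$. Their limits are orthonormal Dirichlet eigenfunctions of $-\partial_x^2+x$, so they are the lowest ones, in order. The eigenvalue equation is a convergent difference scheme for the initial value problem at $0$, so $w_1>0$ forces the limit to have positive slope there. Thus the $a$-th eigenvalue tends to $-\fa_a$, and its eigenvector tends to $\Ai(\fa_a+x)/\Ai'(\fa_a)$ in $L^2$.

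By \eqref{eq:cov}, the covariance of $\delta^{-1}\xi_a(\tau)$ and $\delta^{-1}\xi_b(\tau')$ equals
\[(2+o(1))\sum_m\frac hm\,v_{a,k_\tau}(m)v_{b,k_{\tau'}}(m)\rho_m.\]
We have $\rho_m\le1$, and $\rho_{\lceil hx\rceil}\to e^{-|\tau-\tau'|x}$ locally uniformly. For $m\le n/2$ we have $t_m\ge A/2$, so the energy bound and Cauchy--Schwarz give $v(m)^2\le Cm/h^2$. The terms $m\le\varepsilon h$ therefore contribute $O(\varepsilon)$. On the remaining terms the $L^2$ convergence applies, and we obtain \eqref{eq:airy}.
\end{proof}

\subsection{Cumulants of Power Sums}
Let $p_m(k)=\sum_a\lambda_{a,k}^{\pm m}$. We say that a function of $\theta\ge1$ has \textit{type $r$} if it equals $\theta^{1-r}\mathcal C(1/\theta)$, where $\mathcal C$ is a power series with nonnegative coefficients and $\mathcal C(1)<\infty$. For such a function,
\begin{equation}\label{eq:compare}
0\le\mathcal C(1/\theta)-\mathcal C(0)\le\mathcal C(1)/\theta,\qquad0\le\mathcal C(0)\le\mathcal C(1).
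\end{equation}

\begin{proposition}\label{prop:positive}
Let $m_1+\cdots+m_r\le D$. For the sign $-$, assume that $k_1,\ldots,k_r$ are all less than $N-D$ or all greater than $N+D$. Then the joint cumulant of $p_{m_1}(k_1),\ldots,p_{m_r}(k_r)$ has type $r$.
\end{proposition}

\begin{proof}
\textit{Upper edge.} We induct on the highest level, starting from $\lambda^0=0$. Use padded levels, so that $p_0=N$, and let $q_j=\sum_{b=1}^Ng_b\lambda_{b,k}^j$. Expanding
\[p_m(k+1)=\tr\big(\operatorname{diag}(\lambda^k)+ww^\top\big)^m\]
gives a polynomial in the $p_j(k)$ and $q_j$ with nonnegative coefficients.

By the Leonov--Shiryaev formula, the joint cumulant of $r$ monomials is a sum of products of cumulants of their factors. The sum runs over the partitions of the factors that connect all $r$ monomials. The blocks $B$ of such a partition satisfy $\sum_B(|B|-1)\ge r-1$. It therefore suffices to treat joint cumulants of the $q_j$ and the power sums of levels at most $k$.

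Condition on these levels. The conditional cumulant of $q_{j_1},\ldots,q_{j_i}$ is
\[(i-1)!\,\theta^{1-i}p_{j_1+\cdots+j_i}(k).\]
A conditional cumulant of order at least two that involves an earlier power sum vanishes. In the law of total cumulance for $r$ variables, a partition with $\ell$ blocks thus contributes a nonnegative multiple of $\theta^{\ell-r}$ times a joint cumulant of $\ell$ earlier power sums. The latter has type $\ell$ by induction, so the product has type $r$.

\textit{Lower edge, levels below $N$.} Let $y_b=1/\lambda_{b,k}$ and $X=1/g_0$. Substituting $1/z$ for $z$ in \eqref{eq:up} shows that the reciprocals of level $k+1$ are the eigenvalues of
\[\operatorname{diag}(y,0)+Xww^\top,\qquad w=(\sqrt{g_1y_1},\ldots,\sqrt{g_ky_k},1).\]
So $p_m(k+1)$ is a polynomial with nonnegative coefficients in $X$, the $p_j(k)$, and the $q_j=\sum_bg_by_b^j$. It has degree at most $m$ in $y$ and at most $m$ in $X$. The total degree in $y$ never increases in the induction, so at most $D$ copies of $X$ occur.

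Since $X$ is independent of everything else, the previous argument applies once we know that its $i$-th cumulant has type $i$ for $i\le D$. Here $g_0\sim\G(d)$ with $d>D$, and $\E X^i=\prod_{u=1}^i(d-u/\theta)^{-1}$. Let $c_i$ be the $(i+1)$-st cumulant divided by $i!$. The moment recursion translates into
\[c_0=\frac1{d-1/\theta},\qquad\Big(d-\frac{i+1}\theta\Big)c_i=\frac1\theta\sum_{u+v=i-1}c_uc_v\qquad(1\le i<D).\]
By induction, $c_i$ has type $i+1$.

\textit{Lower edge, levels above $N$.} The highest level $k$ involved has the same law as level $N$ of the process centered at $k$, so it is covered by the previous case. We descend from it by \eqref{eq:down}. The reciprocals of level $k-1$ are the eigenvalues of $\operatorname{diag}(y)+Xww^\top$ with $w_b=\sqrt{g_by_b}$, and the same induction applies.
\end{proof}

To use \eqref{eq:compare}, we need bounds at $\theta=1$. Let $S_m=\sum_a(\lambda_a/\Lambda)^{\pm m}$ be the normalized power sum of a level.

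\begin{lemma}\label{lem:lue}
If $\beta=2$ and $m\asymp\mu$, then $\E S_m^r=O(1)$ for each fixed $r$.
\end{lemma}

\begin{proof}
At $\beta=2$ a level is a determinantal process with a positive semidefinite kernel. By Hadamard's inequality, its correlation functions are bounded by products of one point functions. Hence $\E S_m^r$ is at most a sum of products of the $\E S_{im}$ with $i\le r$, and it suffices to take $r=1$.

Haagerup and Thorbj\o rnsen \cite{HT} proved that, for $0<s<1$,
\begin{align*}
\E\sum_a\lambda_ae^{s\lambda_a}&=\frac{Nk\ {}_2F_1(1-N,1-k;2;s^2)}{(1-s)^{N+k}}\\
&=\frac1{s^2(1-s)^{N+k}}\sum_{i\ge1}i\binom Ni\binom kis^{2i}.
\end{align*}
Let $2\le m\le C\mu_+$, and take $s=(m-1)/\Lambda_+=O(n^{1/6}K^{-1/2})$. Put $u=As/N$ and $u'=As/k$. Both are $O(n^{-1/3})$, and $uu'=s^2$. The last sum equals
\[\frac{As}{2\pi}\int_{-\pi}^\pi e^{\mathbf i\varphi}(1+ue^{\mathbf i\varphi})^{N-1}(1+u'e^{-\mathbf i\varphi})^k\,d\varphi\le C(As)^{1/2}(1+u)^N(1+u')^k,\]
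where we used $|1+u'e^{-\mathbf i\varphi}|\le(1+u')e^{-cu'\varphi^2}$. In the logarithm of $(1+u)^N(1+u')^k(1-s)^{-N-k}$, the linear terms add up to $s\Lambda_+$, the quadratic terms cancel, and the rest is $O(s^3K^{3/2}n^{-1/2})=O(1)$. Since $(x/\Lambda_+)^{m-1}\le e^{s(x-\Lambda_+)}$, we obtain
\begin{equation}\label{eq:luebound}
\E\sum_a(\lambda_a/\Lambda_+)^m\le CA^{1/2}s^{-3/2}/\Lambda_+\le C(\mu_+/m)^{3/2}.
\end{equation}
This settles the upper edge.

For the lower edge we use the reciprocity law \cite{HT,CMOS}, valid for $m<\alpha$:
\[\E\sum_a\lambda_a^{-m-1}=\prod_{i=-m}^m(\alpha+i)^{-1}\ \E\sum_a\lambda_a^m.\]
For $m\asymp\mu_-$ we have $m=o(\alpha)$ and $m^3=O(A\Lambda_-)=O(\alpha^2)$. So the product is at most $C\alpha^{-2m-1}$. Since $\mu_-\le\mu_+$, we may apply \eqref{eq:luebound}, which gives
\[\E S_{m+1}\le C(\Lambda_-/\alpha)(\mu_+/\mu_-)^{3/2}=C.\qedhere\]
\end{proof}

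By \eqref{eq:regime}, Proposition \ref{prop:positive} applies to any fixed number of power sums with $m\asymp\mu$ at levels $k_\tau$. By Lemma \ref{lem:lue} and H\"older's inequality, the normalized sums have $\mathcal C(1)=O(1)$. Hence \eqref{eq:compare} gives, uniformly in $\beta\ge2$,
\begin{equation}\label{eq:Smean}
S_m^0\le C,\qquad0\le\E S_m-S_m^0\le C/\beta.
\end{equation}
It also shows that the variables $Y=\sqrt\beta(S_m-S_m^0)$ satisfy
\begin{equation}\label{eq:Ycum}
\E Y=O(\beta^{-1/2}),\qquad\cov(Y,Y')=\cov(Y^\infty,Y'^\infty)+O(\beta^{-1}),\qquad\kappa_r=O(\beta^{1-r/2}),
\end{equation}
where $\kappa_r$ is any joint cumulant of order $r\ge3$. Here $Y^\infty$ is the Gaussian limit of $Y$ as $\beta\to\infty$ with $N$ and $k$ fixed. The constant terms $\mathcal C(0)$ are identified through this limit, in which the moments converge because the fourth cumulants stay bounded.

\subsection{From Power Sums to Particles}
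For a single level and $m\asymp\mu$, set
\[\sigma_a=(\lambda_a/\Lambda)^{\pm1/2},\qquad\omega_a=(\sigma_a^0)^{2m},\qquad w_a=2m(\sigma_a/\sigma_a^0-1).\]
With $\psi(w)=(1+w/2m)^{2m}-1-w$, we have
\begin{equation}\label{eq:split}
S_m-S_m^0=\sum_a\omega_aw_a+\sum_a\omega_a\psi(w_a).
\end{equation}
The function $\psi$ is convex on $[-2m,\infty)$, with $\psi(0)=\psi'(0)=0$ and $\psi''\ge c$ on $[-1,1]$. Therefore $\psi(w)\ge c\min(w^2,|w|)$, with an absolute constant $c$.

\begin{lemma}\label{lem:convex}
Uniformly in $\beta\ge2$, we have $\E\sum_a\omega_a\psi(w_a)\le C/\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Smean} and \eqref{eq:split}, it suffices to show that $\E\sum_a\omega_aw_a\ge-C/\beta$.

The $\sigma_a$ are the decreasingly ordered singular values of $M=\Lambda^{\mp1/2}|\B^{\pm1}|$. Regard $S_m=\tr(MM^\top)^m$ as a function $\mathcal F$ of the Gamma variables $U_j,V_j$. Label these variables by $e$, let $d_e$ be their means, and let $\varepsilon_e$ be the logarithm of each variable divided by its mean. The standard bounds on the digamma function give $-1/(\theta d_e)\le\E\varepsilon_e\le0$.

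The gradient of $\tr(MM^\top)^m$ at $M^0$ is $Q=2m(M^0M^{0\top})^{m-1}M^0$. It has nonnegative entries, and its singular values are $2m(\sigma_a^0)^{2m-1}$. Each nonzero entry of $M$ is the corresponding entry of $M^0$ times the exponential of a linear form in $\varepsilon$. By von Neumann's trace inequality, and then by $e^x\ge1+x$,
\[\sum_a\omega_aw_a\ge\tr Q^\top(M-M^0)\ge\sum_e\varepsilon_e\,d_e\,\partial_e\mathcal F(d).\]

Let $\mathcal E$ consist of all the variables for the upper edge, and of the $V_j$ for the lower edge. Then $\mathcal F$ is a polynomial with nonnegative coefficients in the variables of $\mathcal E$, and it is decreasing in the others. Hence
\[\E\sum_a\omega_aw_a\ge-\frac1\theta\sum_{e\in\mathcal E}\partial_e\mathcal F(d)\ge-\frac1\theta\,\mathcal F(d+\mathbf 1_{\mathcal E}).\]
The bidiagonal matrix with squared entries $d+\mathbf 1_{\mathcal E}$ is the lower right corner of the matrix $\B^0$ with parameters $(n+1,\alpha)$ for the upper edge, or $(n+1,\alpha-1)$ for the lower edge. By triangularity, the same relation holds between the inverses. The edge of the larger model is $\Lambda(1+O(1/A))$ in the first case and $\Lambda(1+O((n\Lambda)^{-1/2}))$ in the second. Both are $\Lambda(1+O(1/\mu))$, since $\mu\le A$ and $\mu^2/(n\Lambda)=h/n$. So the first bound in \eqref{eq:Smean}, applied to the larger model, gives $\mathcal F(d+\mathbf 1_{\mathcal E})\le C$.
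\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
The statement about $\xi$ is Proposition \ref{prop:airy}. Fix finitely many values of $\tau$, and at level $k_\tau$ put
\[X_a(\tau)=2\mu\sqrt\beta\,(\sigma_a/\sigma_a^0-1),\]
with $X_a(\tau)=0$ if the particle does not exist. For a positive integer $t$, take $m=\lfloor t\mu\rfloor$ and $Y(t,\tau)=\sqrt\beta(S_m-S_m^0)$. By \eqref{eq:split} and Lemma \ref{lem:convex},
\begin{equation}\label{eq:Ylin}
\E\Big|Y(t,\tau)-\frac m\mu\sum_a\omega_aX_a(\tau)\Big|\le C\beta^{-1/2}.
\end{equation}

Proposition \ref{prop:airy} gives $\omega_a\to e^{t\fa_a}$. Combined with the bound $S^0_{\lfloor m/2\rfloor}\le C$, it also gives
\[\limsup\sum_{a\ge b}\omega_a\le Ce^{t\fa_b/2}.\]
Now use $|w|\le\min(w^2,|w|)^{1/2}+\min(w^2,|w|)$, Cauchy--Schwarz and Lemma \ref{lem:convex} to get
\begin{equation}\label{eq:Xtail}
\E\sum_{a\ge b}\omega_a|X_a(\tau)|\le C\Big(\sum_{a\ge b}\omega_a\Big)^{1/2}+C\beta^{-1/2}.
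\end{equation}
Thus the $X_a(\tau)$ are tight. Let $\tilde X$ be a subsequential limit of the array $X$. By Fatou's lemma, $\sum_ae^{\fa_a}|\tilde X_a(\tau)|<\infty$ almost surely. By \eqref{eq:Ylin} and \eqref{eq:Xtail}, along the subsequence and jointly in $t$ and $\tau$,
\[Y(t,\tau)\longrightarrow t\sum_ae^{t\fa_a}\tilde X_a(\tau).\]

Next we argue in the same way at zero temperature. Letting $\beta\to\infty$ with $N$ and $k$ fixed turns $X_a(\tau)$ into $X_a^\infty(\tau)=\pm\mu\,\xi_a(\tau)/l_a(\tau)$. By Fatou's lemma, \eqref{eq:Ylin} and \eqref{eq:Xtail} hold for $Y^\infty$ and $X^\infty$ with $\beta^{-1/2}$ replaced by $0$. Proposition \ref{prop:airy} gives $X^\infty\to\pm\fz$, and therefore
\[Y^\infty(t,\tau)\longrightarrow\pm t\sum_ae^{t\fa_a}\fz_a(\tau).\]
These variables are centered Gaussian, so their covariances converge. By \eqref{eq:Ycum} and the method of moments, $Y(t,\tau)$ has the same joint limit.

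Hence the families $\big(\sum_ae^{t\fa_a}\tilde X_a(\tau)\big)_{t,\tau}$ and $\big(\pm\sum_ae^{t\fa_a}\fz_a(\tau)\big)_{t,\tau}$ have the same law. The $\fa_a$ are strictly decreasing, so the coefficients of such a series are recovered from its values, one at a time, by letting $t\to\infty$ along the integers. It follows that $\tilde X$ has the law of $\pm\fz$, and so $X\to\pm\fz$ along the whole sequence.

Finally, $X$ is tight and $\mu/l_a(\tau)\sim1/\delta$. Therefore
\[\delta^{-1}\sqrt\beta\,(\lambda_a(\tau)-l_a(\tau))\mp X_a(\tau)\longrightarrow0\]
in probability, which completes the proof.
\end{proof}

\begin{thebibliography}{CMOS}
\bibitem[And]{And} G. W. Anderson, \textit{A short proof of Selberg's generalized beta formula}, Forum Math. 3 (1991).
\bibitem[An]{An} S. Andraus, \textit{Freezing Laguerre ensemble in the hard edge}, preprint (2021).
\bibitem[AHV]{AHV} S. Andraus, K. Hermann, M. Voit, \textit{Limit theorems and soft edge of freezing random matrix models via dual orthogonal polynomials}, arXiv:2009.01418.
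\bibitem[BHW]{BHW} L. Benigni, P.-K. Hung, X. Wu, \textit{Determinantal structures for Bessel fields}, arXiv:2109.09292.
\bibitem[CMOS]{CMOS} F. D. Cunden, F. Mezzadri, N. O'Connell, N. Simm, \textit{Moments of random matrices and hypergeometric orthogonal polynomials}, Comm. Math. Phys. 369 (2019).
\bibitem[DE]{DE} I. Dumitriu, A. Edelman, \textit{Matrix models for beta ensembles}, J. Math. Phys. 43 (2002).
\bibitem[FR]{FR} P. J. Forrester, E. M. Rains, \textit{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields 131 (2005).
\bibitem[FT]{FT} P. J. Forrester, A. K. Trinh, \textit{Finite size corrections at the hard edge for the Laguerre $\beta$ ensemble}, arXiv:1903.08823.
\bibitem[GK]{GK} V. Gorin, V. Kleptsyn, \textit{Universal objects of the infinite beta random matrix theory}, arXiv:2009.02006.
\bibitem[GM]{GM} V. Gorin, A. W. Marcus, \textit{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020).
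\bibitem[GXZ]{GXZ} V. Gorin, J. Xu, L. Zhang, \textit{Airy$_\beta$ line ensemble and its Laplace transform}, arXiv:2411.10829.
\bibitem[HT]{HT} U. Haagerup, S. Thorbj\o rnsen, \textit{Random matrices with complex Gaussian entries}, Expo. Math. 21 (2003).
\bibitem[HXX]{HXX} J. Huang, S. Xu, Y. Xu, \textit{Dynamical edge universality and the Airy$_\beta$ line ensemble}, arXiv:2611.25364.
\bibitem[HZ]{HZ} J. Huang, L. Zhang, \textit{A convergence framework for Airy$_\beta$ line ensemble via pole evolution}, arXiv:2411.10586.
\bibitem[LS]{LS} B. Landon, T. Stojimirovic, \textit{Multilevel limits of spiked random matrix corners processes}, arXiv:2608.01531.
\bibitem[LB]{LB} M. Lerner-Brecher, \textit{On the hard edge limit of the zero temperature Laguerre $\beta$-corners process}, arXiv:2308.14707.
\bibitem[LVX]{LVX} Y. Li, B. Valk\'o, J. Xu, \textit{Soft edge limit of the Laguerre beta-ensemble at the lower edge}, arXiv:2607.08536.
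\bibitem[NV]{NV} J. Najnudel, B. Vir\'ag, \textit{The bead process for beta ensembles}, arXiv:1904.00848.
\bibitem[RR]{RR} J. A. Ram\'irez, B. Rider, \textit{Diffusion at the random matrix hard edge}, Comm. Math. Phys. 288 (2009); erratum, 307 (2011).
\bibitem[So]{So} A. Soshnikov, \textit{Universality at the edge of the spectrum in Wigner random matrices}, Comm. Math. Phys. 207 (1999).
\end{thebibliography}

\end{document}
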